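\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\inte}{\int_{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Nonexistence of One-Dimensional Fermionic Ground States Near the Critical Exponent: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the two-particle fermionic nonlinear Schr\"odinger problem $J_2(p)$ in $\R$ has no minimizer for $2\le p\le 2+\delta$, where $\delta>0$ is small. This theorem is due to Frank, Gontier and Lewin for $p=2$, and to Chen, Guo, Luo and Wei for $p>2$. We show that the Wronskian of a minimizer satisfies an exact integral identity, one side of which exceeds $2$ while the other is at most $C(p-2)$. No compactness argument, classification of solutions, expansion of profiles or Lieb--Thirring inequality is used.
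\end{abstract}

\section{Introduction}

The subject of this paper is the minimization problem
\begin{equation}\label{1.1}
J_2(p):=\inf\Big\{\mathcal E_p(u_1,u_2):\ u_i\in H^1(\R;\R),\ \langle u_i,u_j\rangle_{L^2}=\delta_{ij}\Big\},\quad 1<p<3,
\end{equation}
for the energy
\begin{equation}\label{1.2}
\mathcal E_p(u_1,u_2):=\inte\big(|u_1'|^2+|u_2'|^2\big)dx-\frac1p\inte\rho^p\,dx,\qquad \rho:=u_1^2+u_2^2 .
\end{equation}
It models two fermions on a line with a local attraction, and the constraint expresses the Pauli principle. A minimizer is also called a \emph{ground state}. After an orthogonal transformation, it solves the nonlinear Schr\"odinger system
\begin{equation}\label{1.3}
u_i''=\big(\kappa_i^2-\rho^{p-1}\big)u_i\ \ \text{in}\ \R,\quad i=1,2,\qquad \kappa_1>\kappa_2>0 .
\end{equation}

Gontier, Lewin and Nazar \cite{GLN} proved that $J_2(p)$ is attained for $1<p<2$, and conjectured that it is not attained for $2\le p<3$ \cite[Conjecture 5]{GLN}. Frank, Gontier and Lewin \cite{FGL} settled the case $p=2$ by solving \eqref{1.3} explicitly. Chen, Guo, Luo and Wei then reached exponents slightly above $2$. Our purpose is to give an elementary proof of their theorem \cite[Theorem 1.1]{CGLW1}, including the endpoint $p=2$.

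\begin{thm}\label{thm1.1}
There is a constant $\delta>0$ such that $J_2(p)$ has no minimizer whenever $2\le p\le2+\delta$.
\end{thm}

We know of three earlier routes to Theorem \ref{thm1.1}. The original proof \cite{CGLW1} shows that minimizers would split into two distant bumps as $p\to2$, and expands their exponentially small interaction to second order. The same authors later treated any fixed number of particles \cite[Theorem 1.6]{CGLW2}, using a classification of the cubic system and an energy reduction around separated bumps. Finally, as pointed out in \cite{FGL,GLN}, nonexistence for all $2\le p<3$ follows from the one-dimensional Lieb--Thirring conjecture. Read and Schulz \cite{RS} proved that conjecture for the exponent $\gamma=1$, which corresponds to $p=3$. The preprint \cite{OAI} covers $1/2<\gamma<3/2$ by means of a regularized matrix field, trace inequalities and a degree argument modulo two. The last two routes give more than Theorem \ref{thm1.1}. The gain here is in simplicity: apart from the Lagrange multiplier rule and Sturm's oscillation theorem, we use only one-variable calculus.

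The proof has three steps. Suppose that a minimizer exists for $p=2+\eps$, and place the zero of $u_2$ at the origin.

In the first step, we use minimality to obtain three simple bounds on $\rho$ and $\kappa_i$. Minimality plays no further role.

In the second step, we introduce the Wronskian $W=u_1u_2'-u_2u_1'$ and the function $T=-W'/W$. It turns out that $T'=\frac{p-1}{p}h\rho$, where $h$ is an average of $\rho^\eps$. The equality $\|u_1\|_2=\|u_2\|_2$ then leads to the identity
\begin{equation}\label{1.4}
\frac{p-1}{p}\inte\frac{h(0)-h}{T^2}\,\rho\,dx=\frac{2}{\kappa_1+\kappa_2}.
\end{equation}
If $p=2$, then $h\equiv1$, and \eqref{1.4} is already a contradiction.

In the third step, we show that the left side of \eqref{1.4} is at most $C\eps$. The main point is the concavity of $t\mapsto t^\eps$, which bounds $h$ from below near the zero of $T$. An upper bound for the integral is all that is needed, so the shape of the minimizer never has to be determined.

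Some ingredients come from earlier work. The arguments of the first step are standard (see \cite{GLN}), and the bound on $\max\rho$ uses a device of Eden and Foias \cite{EF}. The function $T$ is Tkachuk's generating function for a potential with two known eigenstates \cite{T}. For $p=2$, the relation $h\equiv1$ is the second constant of motion of the cubic system, which was used in \cite{FGL}. Exact mass formulas for $p=2$ were derived from such constants in \cite[Theorem 1.5]{CGLW2}, and this is the closest precedent for our second step. To our knowledge, the identity \eqref{1.4} for $p\ne2$ and the estimates of the third step are new.

Section 2 contains the a priori bounds, and Section 3 derives \eqref{1.4} together with two companion identities. The function $h$ is estimated in Section 4, and Theorem \ref{thm1.1} is proved in Subsection 4.1.

\section{A Priori Estimates of Minimizers as $p\searrow2$}

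From now on we write
\[
\eps:=p-2,\qquad c:=\frac{p-1}{p},
\]
and assume that $J_2(p)$ has a minimizer for some $0\le\eps\le\delta$. The constant $\delta\in(0,1/2]$ will be decreased finitely many times. The letter $C$ denotes positive absolute constants, independent of $p$ and of the minimizer. Note that $\frac12\le c\le\frac12+\frac\eps4$. This section establishes the following bounds.

\begin{prop}\label{prop2.1}
A minimizer $(u_1,u_2)$ of $J_2(p)$ in the form \eqref{1.3} satisfies
\begin{equation}\label{2.1}
0<\rho\le1,\qquad \inte(1-\rho^\eps)\rho\,dx\le C\eps,\qquad \kappa_1^2+\kappa_2^2\ge\frac18-C\eps .
\end{equation}
\end{prop}

Let $J_1(p)$ be the infimum of $\inte\big(|v'|^2-\frac1p|v|^{2p}\big)dx$ over $v\in H^1(\R)$ with $\|v\|_2=1$. Testing \eqref{1.1} with two distant copies of a compactly supported function gives $J_2(p)\le2J_1(p)$. The normalized function $v(x)=8^{-1/2}\operatorname{sech}(x/4)$ has energy $-1/48$ at $p=2$, and its energy is a $C^1$ function of $p$. Hence, for small $\delta$,
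\begin{equation}\label{2.2}
\frac12J_2(p)\le J_1(p)\le-\frac1{48}+C\eps\le-\frac1{50}.
\end{equation}
We first put the minimizer in a normal form.

\begin{lem}\label{lem2.2}
After an orthogonal transformation and a translation, a minimizer $(u_1,u_2)$ satisfies \eqref{1.3} with $\kappa_2^2\ge1/50$, and
\begin{equation}\label{2.3}
u_1>0\ \ \text{in}\ \R,\qquad xu_2(x)>0\ \ \text{for}\ x\ne0 .
\end{equation}
Moreover, $u_i\to0$, $u_i'\to0$ and $u_i'/u_i\to\mp\kappa_i$ as $x\to\pm\infty$.
\end{lem}

\noindent\textbf{Proof.} The potential $V:=\rho^{p-1}$ is continuous and vanishes at infinity. Put $H:=-\frac{d^2}{dx^2}-V$. By convexity,
\begin{equation}\label{2.4}
\frac1p\sigma^p\ge\frac1p\rho^p+V(\sigma-\rho)\quad\text{for all}\ \sigma\ge0 .
\end{equation}
For any orthonormal pair $(v_1,v_2)$ in $H^1(\R)$, the choice $\sigma=v_1^2+v_2^2$ gives
\[
0\le\mathcal E_p(v_1,v_2)-\mathcal E_p(u_1,u_2)\le\sum_{i=1}^2\langle v_i,Hv_i\rangle-\sum_{i=1}^2\langle u_i,Hu_i\rangle .
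\]
Thus $(u_1,u_2)$ minimizes $\sum_i\langle v_i,Hv_i\rangle$ among orthonormal pairs. By the Lagrange multiplier rule and an orthogonal transformation, which changes neither $\rho$ nor the energy, we may assume that $Hu_i=\mu_iu_i$ with $\mu_1\le\mu_2$. Replacing $u_2$ by a unit vector orthogonal to $u_1$ and $u_2$ shows that $\mu_1,\mu_2$ are the two lowest eigenvalues of $H$. The choice $\sigma=u_1^2$ in \eqref{2.4} gives
\[
J_1(p)\le\inte\Big(|u_1'|^2-\frac1p\rho^p+Vu_2^2\Big)dx=J_2(p)-\mu_2 .
\]
Hence $\mu_2\le J_1(p)\le-1/50$ by \eqref{2.2}, and we write $\mu_i=-\kappa_i^2$.

Sturm's oscillation theorem \cite[Chapter 2]{BS} states that the negative eigenvalues of $H$ are simple, and that the $j$-th eigenfunction has exactly $j-1$ zeros, all of them simple. This gives $\kappa_1>\kappa_2$, and \eqref{2.3} follows after a translation and a choice of signs.

Since $u_i\in H^2(\R)\cap C^2(\R)$, both $u_i$ and $u_i'$ vanish at infinity. For large $x$ we have $(u_i^2)''=2|u_i'|^2+2(\kappa_i^2-V)u_i^2>0$, so that $u_i^2$ decreases to $0$. Therefore
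\[
|u_i'(x)|^2=-\int_x^\infty(\kappa_i^2-V)(u_i^2)'dy=\big(\kappa_i^2+o(1)\big)u_i^2(x)\quad\text{as}\ x\to+\infty,
\]
and $u_i'/u_i\to-\kappa_i$. The limit at $-\infty$ is obtained in the same way. \qed

\medskip
The normalization of Lemma \ref{lem2.2} is kept in the rest of the paper.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop2.1}.} Put $A:=\inte(|u_1'|^2+|u_2'|^2)dx$ and $B:=\inte\rho^pdx$, so that $A-B/p=J_2(p)<0$. Let $R:=\max\rho=\rho(x_0)$ and $v:=R^{-1/2}\sum_iu_i(x_0)u_i$. Then $\|v\|_2=1$, $\|v'\|_2^2\le A$ and $R=v^2(x_0)\le\|v\|_2\|v'\|_2$. Hence
\[
R^2\le A<\frac Bp\le\frac2pR^{p-1}\le R^{p-1},
\]
which gives $R<1$ because $p<3$. Also $\rho\ge u_1^2>0$.

The functions $u_i$ decay exponentially by Lemma \ref{lem2.2}. Integrating \eqref{1.3} over each interval on which $u_i$ has a fixed sign, we get
\[
\kappa_i^2\inte|u_i|\,dx\le\inte\rho^{p-1}|u_i|\,dx\le\|\rho^{p-1}\|_2\le\sqrt2 .
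\]
Since $\kappa_i^2\ge1/50$, it follows that $\inte\sqrt\rho\,dx\le C$. The second bound in \eqref{2.1} now follows from $1-\rho^\eps\le\eps\ln(1/\rho)\le\eps\rho^{-1/2}$.

Finally, \eqref{1.3} gives the conservation law
\begin{equation}\label{2.5}
|u_1'|^2+|u_2'|^2-\kappa_1^2u_1^2-\kappa_2^2u_2^2+\frac1p\rho^p=0\quad\text{in}\ \R,
\end{equation}
since the left side has zero derivative and vanishes at infinity. Integrating it gives $\kappa_1^2+\kappa_2^2=A+B/p$, while testing \eqref{1.3} with $u_i$ gives $\kappa_1^2+\kappa_2^2=B-A$. Thus $A=\frac{p-1}{2p}B$, and \eqref{2.2} yields
\[
\kappa_1^2+\kappa_2^2=\frac{p+1}{3-p}\,|J_2(p)|\ge3|J_2(p)|\ge\frac18-C\eps .
\]
This proves \eqref{2.1}. \qed

\section{Wronskian Identities of Minimizers}

The aim of this section is Lemma \ref{lem3.2}, which contains the identity \eqref{1.4}. Set
\[
\omega:=\kappa_1^2-\kappa_2^2>0,\qquad W:=u_1u_2'-u_2u_1'.
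\]
By \eqref{1.3}, we have $W'=-\omega u_1u_2$. In view of \eqref{2.3}, $W$ increases on $(-\infty,0)$ and decreases on $(0,\infty)$. Since $W(\pm\infty)=0$, it follows that $W>0$. We may therefore define
\begin{equation}\label{3.1}
T:=-\frac{W'}{W}=\frac{\omega u_1u_2}{W},\qquad
F_i:=|u_i'|^2-\kappa_i^2u_i^2+\frac1p\rho^{p-1}u_i^2,\qquad
h:=\frac{\omega F_2}{cW^2}.
\end{equation}
The function $T$ has the sign of $x$, and $F_1=-F_2$ by \eqref{2.5}.

\begin{lem}\label{lem3.1}
The functions $T$ and $h$ satisfy
\begin{equation}\label{3.2}
T'=ch\rho,\qquad h'=2T(h-\rho^\eps),\qquad 0<h\le1\quad\text{in}\ \R,
\end{equation}
and
\begin{equation}\label{3.3}
T'(0)=ch(0)\rho(0)=\omega,\qquad T(\pm\infty)=\pm(\kappa_1+\kappa_2).
\end{equation}
If $\eps=0$, then $h\equiv1$.
\end{lem}

\noindent\textbf{Proof.} Using \eqref{1.3}, we compute
\[
F_2'=c\rho^\eps\big(\rho'u_2^2-2\rho u_2u_2'\big)=-2c\rho^\eps u_1u_2W=\frac c\omega\,\rho^\eps(W^2)'.
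\]
Thus $(hW^2)'=\rho^\eps(W^2)'$, which is the equation for $h'$. Since $F_2$ and $W$ vanish at infinity, for $x\ge0$ we obtain
\[
h(x)=\frac{\int_x^\infty\rho^\eps\,|(W^2)'|\,dy}{\int_x^\infty|(W^2)'|\,dy}.
\]
The same formula with integrals over $(-\infty,x)$ holds for $x\le0$. Hence $0<h\le1$ by \eqref{2.1}, and $h\equiv1$ if $\eps=0$.

Next, the relation $F_1=-F_2$ gives
\[
W(u_1u_2)'=u_1^2|u_2'|^2-u_2^2|u_1'|^2=\rho F_2-\omega u_1^2u_2^2,
\]
and therefore
\[
T'=\frac{\omega(u_1u_2)'}{W}+T^2=\frac{\omega\rho F_2}{W^2}=ch\rho .
\]
At $x=0$ we have $u_2=0$ and $W=u_1u_2'$, so that $T'(0)=\omega$. Finally, $T=\omega/(u_2'/u_2-u_1'/u_1)$ for $x\ne0$, and the limits in \eqref{3.3} follow from Lemma \ref{lem2.2}. \qed

\medskip
We now bring in the equality of the two masses.

\begin{lem}\label{lem3.2}
The following identities hold, with absolutely convergent integrals:
\begin{align}
c\inte h\rho\,dx&=2(\kappa_1+\kappa_2),\label{3.4}\\
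c\inte(2\rho^\eps-h)(u_1^2-u_2^2)\,dx&=2(\kappa_1-\kappa_2),\label{3.5}\\
c\inte\frac{h(0)-h}{T^2}\,\rho\,dx&=\frac2{\kappa_1+\kappa_2}.\label{3.6}
\end{align}
\end{lem}

\noindent\textbf{Proof.} Integrating $T'=ch\rho$ gives \eqref{3.4}. The integrals in \eqref{3.5} and \eqref{3.6} converge absolutely because $\rho\in L^1(\R)$ and the factors multiplying $\rho$ are bounded. Indeed, $T$ is increasing, and near the origin $T\sim\omega x$ and $h-h(0)=O(x^2)$ by Lemma \ref{lem3.1}.

Put $D:=u_1^2-u_2^2$. For $x\ne0$, the relations $W'=-\omega u_1u_2$ and $W=\omega u_1u_2/T$ give
\[
\Big(\frac{u_1^2}{T}\Big)'=\Big(\frac{Wu_1}{\omega u_2}\Big)'=-u_1^2-\frac{\omega u_1^2}{T^2},\qquad
\Big(\frac{u_2^2}{T}\Big)'=\Big(\frac{Wu_2}{\omega u_1}\Big)'=-u_2^2+\frac{\omega u_2^2}{T^2}.
\]
Thus $(D/T)'=-D-\omega\rho/T^2$, while $(1/T)'=-ch\rho/T^2$. Let $\eta$ be either the function $h$ or the constant $h(0)$, and set
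\[
Z:=\frac{c\eta D-\omega}{T}.
\]
Then
\begin{equation}\label{3.7}
Z'=c\Big(\frac{\eta'}{T}-\eta\Big)D+c\,\omega\,\frac{h-\eta}{T^2}\,\rho\qquad\text{for}\ x\ne0 .
\end{equation}
Since $D(0)=\rho(0)$, it follows from \eqref{3.3} that the numerator of $Z$ vanishes at the origin. This numerator is $C^1$ and $T'(0)\ne0$, so $Z$ extends continuously across the origin. By \eqref{3.3} again,
\[
\inte Z'dx=Z(+\infty)-Z(-\infty)=-\frac{2\omega}{\kappa_1+\kappa_2}=-2(\kappa_1-\kappa_2).
\]
For $\eta=h$, \eqref{3.2} and \eqref{3.7} give $Z'=c(h-2\rho^\eps)D$, which proves \eqref{3.5}. For $\eta=h(0)$, the first term of \eqref{3.7} has integral zero because $\inte D\,dx=0$, and we obtain \eqref{3.6}. \qed

\section{Refined Estimates of $h$ as $p\searrow2$}

In this section we bound the integrand of \eqref{3.6} from above, and then prove Theorem \ref{thm1.1}. We use the nonnegative functions
\[
f:=1-\rho^\eps,\qquad k:=1-h .
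\]
Recall from \eqref{2.1} that $\inte f\rho\,dx\le C\eps$. The pair $\big(u_1(-x),-u_2(-x)\big)$ is again a minimizer in the normal form of Lemma \ref{lem2.2}, and its functions \eqref{3.1} are $-T(-x)$ and $h(-x)$. Hence every estimate on $(0,\infty)$ has a counterpart on $(-\infty,0)$.

\begin{lem}\label{lem4.1}
We have $\inte k\rho\,dx\le C\eps$ and $k(0)\le C\eps$.
\end{lem}

\noindent\textbf{Proof.} Since $\inte u_i^2dx=1$, the identities \eqref{3.4} and \eqref{3.5} become
\begin{align*}
2(\kappa_1+\kappa_2)&=2c-c\inte k\rho\,dx,\\
2(\kappa_1-\kappa_2)&=c\inte(k-2f)(u_1^2-u_2^2)\,dx\le c\inte k\rho\,dx+C\eps .
\end{align*}
Adding them gives $4\kappa_1\le2c+C\eps\le1+C\eps$. The last bound in \eqref{2.1} then gives $\kappa_2^2\ge\frac1{16}-C\eps$, and so $\kappa_2\ge\frac14-C\eps$. Therefore
\[
c\inte k\rho\,dx\le2c-4\kappa_2\le C\eps .
\]

To estimate $k(0)$, let $x>0$ and $S(x):=\int_x^\infty u_1^2dy$. The quotient $u_2/u_1$ is increasing because $W>0$. Hence
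\[
W(x)=\omega\int_x^\infty u_1u_2\,dy\ge\omega\,\frac{u_2(x)}{u_1(x)}\,S(x),\qquad\text{that is,}\quad TS\le u_1^2 .
\]
By \eqref{3.2}, we have $k'=2T(k-f)\ge-2Tf$, and thus $(kS)'\ge-(2f+k)u_1^2$. Integration over $(0,\infty)$ gives
\[
k(0)\int_0^\infty u_1^2dx\le\int_0^\infty(2f+k)u_1^2dx .
\]
Adding the counterpart on $(-\infty,0)$, we conclude that $k(0)\le\inte(2f+k)\rho\,dx\le C\eps$. \qed

\medskip
The next lemma removes the singular factor $T^{-2}$ from \eqref{3.6}.

\begin{lem}\label{lem4.2}
If $\delta$ is small enough and $0<\eps\le\delta$, then
\begin{equation}\label{4.1}
\frac{h(0)-h}{T^2}\le C(\eps+k)\qquad\text{in}\ \R\setminus\{0\}.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Put $n:=1+1/\eps$. By Lemma \ref{lem4.1}, $h(0)\ge1-C_0\eps$ for an absolute constant $C_0$. We take $\delta\le1/(2C_0)$. Since $1-t\ge e^{-2t}$ on $[0,\frac12]$, we have
\begin{equation}\label{4.2}
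h(0)^n\ge e^{-2C_0(1+\eps)}\ge e^{-3C_0}.
\end{equation}

The concave function $t\mapsto t^\eps$ lies below its tangent at $t=h^{1/\eps}$. Hence $\rho^\eps\le h+\eps h^{1-1/\eps}\rho$, that is, $h^{1/\eps}(\rho^\eps-h)\le\eps h\rho$. For $x>0$, it follows from \eqref{3.2} and $n\eps=p-1=pc$ that
\[
(h^n)'=-2nT\,h^{1/\eps}(\rho^\eps-h)\ge-2pc\,Th\rho=-p\,(T^2)'.
\]
Integrating from the origin, and using the counterpart for $x<0$, we obtain
\begin{equation}\label{4.3}
h(0)^n-h^n\le pT^2\qquad\text{in}\ \R .
\end{equation}

It suffices to prove \eqref{4.1} at points where $z:=h(0)-h>0$. At such points $z\le k$, and Bernoulli's inequality gives $(h(0)/h)^n\ge1+nz/h\ge1+z/\eps$. By \eqref{4.2} and \eqref{4.3},
\[
pT^2\ge h(0)^n\Big(1-\frac1{1+z/\eps}\Big)\ge e^{-3C_0}\,\frac{z}{\eps+k},
\]
which is \eqref{4.1}. \qed

\subsection{Proof of Theorem \ref{thm1.1}}

Suppose that $J_2(p)$ has a minimizer, where $p=2+\eps$ and $0\le\eps\le\delta$. Since $h\le1$, \eqref{3.4} gives $\kappa_1+\kappa_2\le c<1$. Hence \eqref{3.6} implies that
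\begin{equation}\label{4.4}
c\inte\frac{h(0)-h}{T^2}\,\rho\,dx>2 .
\end{equation}
If $\eps=0$, then $h\equiv1$ by Lemma \ref{lem3.1}, which contradicts \eqref{4.4}. If $\eps>0$, then Lemmas \ref{lem4.1} and \ref{lem4.2} give
\[
2<C\inte(\eps+k)\rho\,dx\le C_1\eps
\]
with an absolute constant $C_1$. This is impossible once $\delta\le2/C_1$, and Theorem \ref{thm1.1} follows. \qed

\end{document}
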